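\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Rea{\mathrm{Re}\,}
\title{On the ``pits effect'' for arbitrary Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $\sum a_nz^n$ be any entire function of finite positive order, and
let $k\geq2$ be an integer. We show that
$$f_\alpha(z)=\sum_{n=0}^\infty a_ne^{2\pi i\alpha n^k}z^n$$
has the pits effect, with exponentially small pits, for all real $\alpha$
outside a set of Hausdorff dimension zero. No regularity of the $a_n$ is
assumed. Our asymptotic formula for $\log|f_\alpha|$ holds in the whole
plane, pits included. For $k=2$ the large zeros are simple and
polynomially separated. Random signs do not always produce pits this
small.

MSC Primary: 30D20, 30D15, 30B10.
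\end{abstract}

In \cite{LO} Littlewood and Offord took an arbitrary entire function of
finite positive order and gave its Taylor coefficients independent random
signs. They found that, almost surely, the logarithm of the modulus stays
close to its maximum over the circle, except in small ``pits'' around the
zeros, and that the pits are spread evenly in direction. Nazarov, Nishry
and Sodin \cite{NNS} later described the distribution of the zeros of such
series with no restriction on the growth.

The model non-random example is
\begin{equation}\label{model}
\sum_{n=0}^\infty e^{2\pi i\alpha n^2}z^n/n!.
\end{equation}
Nassif \cite{Nassif} and Littlewood \cite{Lit} obtained exponentially small
pits for particular quadratic irrationalities $\alpha$, and Littlewood
allowed other sufficiently smooth moduli in place of $1/n!$. Eremenko and
Ostrovskii \cite{EO} proved that (\ref{model}), and a class of related
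series, have completely regular growth for every irrational $\alpha$.
Their exceptional set is much larger than Nassif's. They pointed out that
separation of the zeros would make it exponentially small, and asked
about separation and about multiple zeros. Xie and Zhang \cite{XZ} have
recently shown that the zeros of (\ref{model}) are simple and have
distinct moduli for every real $\alpha$.

For polynomial phases of higher degree and moduli $1/n!$, Borichev, Nishry
and Sodin \cite{BNS} proved that the zeros are equidistributed in angle.
Benatar, Borichev and Sodin \cite{BBS1,BBS2} treated more general
multipliers, and in \cite{BBS2} they reached local scales. Unlike the
theorem of Littlewood and Offord, all these results require smooth moduli.
A footnote in \cite[\S2]{BBS2} raises the question whether some form of
equidistribution survives without smoothness.

Here we take an {\em arbitrary} transcendental entire function
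$f(z)=\sum a_nz^n$ and an integer $k\geq2$, and study the family
\begin{equation}\label{family}
f_\alpha(z)=\sum_{n=0}^\infty a_ne(\alpha n^k)z^n,\quad\alpha\in\R,
\quad\mbox{where}\quad e(x)=e^{2\pi ix}.
\end{equation}
No $\alpha$ can work for all $f$, since the $a_n$ may cancel the factors
$e(\alpha n^k)$. Theorem~1 says that for each $f$ the values of $\alpha$
which fail form a set of Hausdorff dimension zero. For all other $\alpha$
the zeros do not cluster and the pits are exponentially small. Thus one
real parameter does the work of infinitely many random signs. As far as
we know, for $k\geq3$ this is new even when $f(z)=e^z$.

Theorem~2 gives explicit exponents for almost every $\alpha$. Theorem~3
shows that some weaker properties have only countably many exceptions.
Theorem~4 shows that the exceptional set in Theorem~1 can be residual,
and that the conclusion of Theorem~1 is false for random signs.

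We write $M(r)=\max_{|z|=r}|f(z)|$, and measure errors by any increasing
function $V$ such that, for some $\lambda>0$ and all large $r$,
\begin{equation}\label{V}
V(r)\geq\log M(2r)\quad\mbox{and}\quad V(r)\geq r^\lambda.
\end{equation}
If $\log M(r)=O(r^\rho)$, a constant multiple of $r^\rho$ will do.
Given a point $z$, let $z_1,z_2,\ldots$ be the zeros of $f_\alpha$,
repeated according to multiplicity and listed in order of their distance
from $z$. Put
$$D_\alpha(z)=\prod_{j=1}^{k-1}\min\{1,|z-z_j|\},$$
where factors corresponding to missing zeros are omitted.
The letters $C$ and $c$ denote positive constants depending at most
on $k$. We need one fact from number theory.
\vspace{.1in}

\noindent
{\bf Weyl's inequality} (\cite[Lemma 2.4]{Va}). {\em Let $P$ be a real
polynomial of degree $l\geq1$ with leading coefficient $x$, and let
$|x-a/q|\leq q^{-2}$, where $a$ and $q$ are coprime. Then for every
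$\eta>0$
$$\left|\sum_{n=0}^Ne(P(n))\right|\leq C(l,\eta)\,N^{1+\eta}
\left(q^{-1}+N^{-1}+qN^{-l}\right)^{2^{1-l}}.$$}

We also use Weyl's theorem that this sum is $o(N)$ when $P$ is fixed and
$x$ is irrational.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em There is a set $E\subset\R$ of Hausdorff dimension
zero, depending on $f$, $k$ and $V$, with the following property. For
every real $\alpha\notin E$ there are positive numbers $\eta$ and $A$
such that
\begin{equation}\label{main}
\log|f_\alpha(z)|=\log M(|z|)+\log D_\alpha(z)
+O\left(V(|z|)^{1-\eta}\right),\quad z\to\infty,
\end{equation}
and, for large $|z|$, the open disc with center $z$ and radius
$|z|V(|z|)^{-A}$ contains at most $k-1$ zeros of $f_\alpha$.}
\vspace{.1in}

No values of $z$ are excluded in (\ref{main}); at a zero both sides equal
$-\infty$. To see what the formula says, suppose that
$\log M(r)=O(r^\rho)$, fix $\epsilon>0$, and call the components of
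\begin{equation}\label{pits}
\{z:\;|f_\alpha(z)|<M(|z|)\exp(-\epsilon|z|^\rho)\}
\end{equation}
the pits. By (\ref{main}), a large point $z$ of a pit is within
$$\exp\left(-\frac{\epsilon+o(1)}{k-1}\,|z|^\rho\right)$$
of a zero. The second assertion of the theorem then gives a bound of the
same form for the diameter of the pit. If $\log M(r)$ is also bounded
below by a positive multiple of $r^\rho$, and $\epsilon$ is small, then
for every $w$ all large solutions of $f_\alpha(z)=w$ lie in the pits.

If $\log M(r)\sim\sigma r^\rho$ with $\sigma>0$, we obtain completely
regular growth with constant indicator. So by \cite[Ch.~III]{L} the number
of zeros in the sector $|z|<r$, $\theta_1<\arg z<\theta_2$ is asymptotic to
$\sigma\rho r^\rho(\theta_2-\theta_1)/2\pi$.

For $k=2$ the picture is particularly simple. Each distant pit contains
one simple zero $z_0$. It lies between two discs centered at $z_0$, both
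with radii of the form $\exp(-(\epsilon+o(1))|z_0|^\rho)$, and
$$\log|f'_\alpha(z_0)|=\log M(|z_0|)+O(|z_0|^{\rho(1-\eta)}).$$

Since the $a_n$ may already contain a factor $e(P(n))$, the theorem
applies to all polynomial phases, with the coefficient of any one power
$n^k$, $k\geq2$, as the parameter. The case $k=1$ has to be excluded,
because then $f_\alpha$ is a rotation of~$f$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em For almost every $\alpha$, the conclusion of
Theorem~$1$ holds with $A=7$ and with the error term
$O(V^{1/2}\log^3V)$, where $V=V(|z|)$.}
\vspace{.1in}

To prove these theorems we have to exclude two things: clusters of $k$
zeros, and discs of appreciable size on which $f_\alpha$ is small. This is
done in Lemmas~1 and~2. Lemma~3 puts the two together.

We begin by replacing $f_\alpha$ by a finite sum. Fix a large $r$, and put
$N=\lceil12V(r)\rceil$. Let $b_n=a_nr^n$ if $n\leq N$ and
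$|a_n|r^n\geq e^{-N}$, and let $b_n=0$ otherwise. Thus
\begin{equation}\label{size}
b_n=0\quad\mbox{or}\quad e^{-N}\leq|b_n|\leq e^N.
\end{equation}
Define
$$G(\zeta,\alpha)=\sum_{n=0}^Nb_ne(\alpha n^k)e^{n\zeta},\qquad
\phi(s)=\log\sum_{n=0}^N|b_n|e^{ns}.$$
The function $\phi$ is smooth and convex, and $0\leq\phi'\leq N$. For real
$\alpha$ we have
$$v(\zeta,\alpha):=\phi(\Rea\zeta)-\log|G(\zeta,\alpha)|\geq0.$$

Let $|\Rea\zeta|\leq1/2$. By Cauchy's inequality,
$$|a_n|r^n|e^{n\zeta}|\leq e^{V(r)}(\sqrt{e}/2)^n\leq e^{N/12-n/6}.$$
So the sum of the moduli of the discarded terms is at most
$Ce^{-N/12}+(N+1)e^{-N/2}$, and
\begin{equation}\label{approx}
|f_\alpha(re^\zeta)-G(\zeta,\alpha)|\leq e^{-N/13},\quad
|\Rea\zeta|\leq1/2,\quad\alpha\in\R.
\end{equation}
The maximal term of the series exceeds $1$, so it has not been discarded.
It follows that
\begin{equation}\label{phi}
\phi(s)\geq0\quad\mbox{and}\quad\phi(s)=\log M(re^s)+O(\log N),\quad
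|s|\leq1/2.
\end{equation}

The reason why zeros cannot stay together is the equation
\begin{equation}\label{pde}
\frac{\partial G}{\partial\alpha}=2\pi i\,G^{(k)},
\end{equation}
where $G^{(k)}$ is the derivative with respect to $\zeta$. It forces a
tight cluster of $k$ zeros to move fast. But the zeros are algebraic
functions of $e(\alpha)$, and can move fast only near their branch points.
For the heat equation it is a familiar device to follow the motion of the
zeros; see, for example, \cite{CSV}.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em There is a set $X\subset\R/\Z$ of at most $2N^{k+1}$
points with the following property. Suppose that $0<\tau\leq N^{-k}$, that
$\alpha$ is real and at distance at least $\tau$ from $X$, and that a
closed disc of radius $d$ contains $k$ zeros of $G(\cdot,\alpha)$. Then
$d^{k-1}\geq c\tau N^{-3}$.}
\vspace{.1in}

{\em Proof.} Let $n_-$ and $n_+$ be the least and the greatest $n$ with
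$b_n\neq0$. We may assume that $n_-<n_+$ and $d\leq1$. Consider
$$\sum_nb_nw^{n^k}z^{n-n_-}$$
as a polynomial in $z$. Its discriminant is a polynomial in $w$ of degree
at most $2N^{k+1}$, and it is not identically zero. Indeed, the sequence
$n^k$ is strictly convex, so every side of the Newton polygon at $w=0$
carries exactly two terms. As $w\to0$, the roots which belong to one side
are therefore asymptotic to the distinct roots of a binomial, and roots
which belong to different sides have different orders of magnitude.

Let $X$ consist of the numbers $(\arg w)/2\pi$, where $w$ runs over the
non-zero roots of the discriminant. In the complex disc
$|\beta-\alpha|<\tau$ the roots of our polynomial with $w=e(\beta)$ are
simple and non-zero, so
$$G(\zeta,\beta)=b_{n_-}e(\beta n_-^k)e^{n_-\zeta}
\prod_{j=1}^{n_+-n_-}\left(1-e^{\zeta-\zeta_j(\beta)}\right)$$
with holomorphic functions $\zeta_j$. In this disc
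$e^{-2\pi}\leq|e(\beta n^k)|\leq e^{2\pi}$ for $n\leq N$. Now (\ref{size})
and Cauchy's bound for the roots of a polynomial, applied to $z$ and to
$1/z$, give $|\Rea\zeta_j|\leq3N$. Hence
$$|\zeta_j'(\alpha)|\leq6N/\tau.$$
By (\ref{pde}), at $\beta=\alpha$ we have
$$2\pi i\,\frac{G^{(k)}}{G}=2\pi i\,n_-^k+
\sum_j\frac{\zeta_j'(\alpha)}{e^{\zeta_j(\alpha)-\zeta}-1}.$$
So at every point $\zeta$ whose distance from the zeros of
$G(\cdot,\alpha)$ is at least $d/(2N+2)$,
\begin{equation}\label{ode}
|G^{(k)}|\leq\frac{CN^3}{\tau d}\,|G|.
\end{equation}

An open disc of radius $3d$ contains at most $N$ zeros. So we can enlarge
the given disc to a concentric closed disc $U$, of radius between $d$ and
$2d$, such that (\ref{ode}) holds on $\partial U$. Let
$\xi_1,\ldots,\xi_k$ be zeros of $G$ in $U$. Then $G(\zeta)$ is the product
of $\prod(\zeta-\xi_j)$ and the divided difference of $G$ at
$\xi_1,\ldots,\xi_k,\zeta$. By the Hermite--Genocchi formula, for
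$\zeta\in U$ this divided difference is an average of values of
$G^{(k)}/k!$ in $U$. Using the maximum principle and (\ref{ode}), we obtain
$$\max_U|G|\leq\frac{(4d)^k}{k!}\max_U|G^{(k)}|
\leq\frac{CN^3d^{k-1}}{\tau}\max_U|G|,$$
which proves the lemma.\hfill$\Box$
\vspace{.1in}

Next we consider discs on which $G$ is small. In \cite{BNS,BBS1,BBS2} such
discs are excluded by expressing averages of $|G|^2$ through the
autocorrelations of the coefficients. We use this idea, but we cannot
apply it to the $b_n$ themselves, because a few of them may carry almost
all of $\sum|b_n|^2$. Instead we apply it to a whole space of sequences
$p(n)b_n$, whose dimension is comparable to~$N$.

Fix a real $s$ and a number $\epsilon>0$, and put
$\mu=\max_n|b_n|e^{ns}$. We call a real number $\alpha$
{\em $(s,\epsilon)$-bad} if $|G(\cdot,\alpha)|\leq\mu e^{-\epsilon N}$ in
some closed disc of radius $\epsilon$ centered on the line $\Rea\zeta=s$.
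Put $\Delta_h(n)=(n+h)^k-n^k$, and let $\Gamma$ be the set of real
$\gamma$ such that
\begin{equation}\label{Gamma}
\left|\sum_{n=0}^Ne(\gamma\Delta_h(n))\right|\geq\epsilon^{13}N
\quad\mbox{for some integer}\quad h\in[1,\epsilon^{-3}].
\end{equation}

\noindent
{\bf Lemma 2.} {\em There is an absolute constant $\epsilon_0>0$ such that
the following holds for $N^{-1/3}\leq\epsilon\leq\epsilon_0$. A set of
$(s,\epsilon)$-bad numbers, no two of which differ by an element of
$\Gamma$, has fewer than $\epsilon^{-16}$ elements.}
\vspace{.1in}

{\em Proof.} We shall not use (\ref{size}), so we may assume that $s=0$ and
$\mu=1$. We may also assume that bad numbers exist. Put
$$m=\lfloor\epsilon^2N\rfloor,\qquad Q=e^{\epsilon N/8}.$$
If $\epsilon_0$ is small, then $m\geq\epsilon^2N/2$ and $Q\geq N+1$.
For a polynomial $p(x)=\sum_{l<m}p_l(x/N)^l$ we write $\|p\|=\sum|p_l|$.
Note that $|p(n)|\leq\|p\|$ for $0\leq n\leq N$.

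Let $\alpha$ be bad, and let $i\theta_0$ be the center of its disc. For
$l<m$ and $|\theta-\theta_0|\leq\epsilon/2$, Cauchy's inequality gives
$$N^{-l}|G^{(l)}(i\theta,\alpha)|\leq
l!\left(\frac{2}{\epsilon N}\right)^le^{-\epsilon N}
\leq(2\epsilon)^lQ^{-8}\leq Q^{-8}.$$
Therefore
\begin{equation}\label{small}
\left|\sum_{n=0}^Np(n)b_ne(\alpha n^k)e^{in\theta}\right|\leq Q^{-8}\|p\|,
\quad|\theta-\theta_0|\leq\epsilon/2.
\end{equation}

Let $T$ be the set of indices of $m$ largest numbers among
$|b_0|,\ldots,|b_N|$, and let $b$ be the least of these $m$ numbers.
For $\nu\in T$ the product of the $|\nu-n|$ over $n\in T\setminus\{\nu\}$ is
at least $(m-1)!/2^{m-1}$. So the Lagrange polynomials
$$\ell_\nu(x)=\prod_{n\in T\setminus\{\nu\}}\frac{x-n}{\nu-n}$$
satisfy
$$\|\ell_\nu\|\leq\frac{(4N)^{m-1}}{(m-1)!}\leq
\left(\frac{4eN}{m}\right)^m\leq
\exp\left(\epsilon^2N\log\frac{4e}{\epsilon^2}\right)\leq Q.$$
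Choose $\nu\in T$ with $|b_\nu|=1$, and put $p=\ell_\nu$ in (\ref{small}).
We obtain $1\leq Q^{-7}+(N+1)Qb$, so $b\geq Q^{-3}$. Lagrange's formula now
shows that every $p$ of degree less than $m$ satisfies
\begin{equation}\label{large}
\|p\|\leq Q\sum_{n\in T}|p(n)|\leq
Q^5\left(\sum_{n=0}^N|p(n)b_n|^2\right)^{1/2}.
\end{equation}

Thus the sequences $(p(n)b_n)$ form a subspace of $\C^{N+1}$ of dimension
$m$, which does not depend on $\alpha$. Let $u_1,\ldots,u_m$ be an
orthonormal basis of it, and put
$$K(n',n)=\sum_{j=1}^mu_j(n')\overline{u_j(n)},$$
with $K=0$ for indices outside $[0,N]$. This is the matrix of an orthogonal
projection, so $|K|\leq1$. Consider the non-negative trigonometric
polynomial
$$\kappa(\theta)=\sum_{j=1}^m
\left|\sum_{n=0}^Nu_j(n)e(\alpha n^k)e^{in\theta}\right|^2
=\sum_hc_h(\alpha)e^{ih\theta}.$$
Its coefficients are
$$c_0(\alpha)=m,\qquad
c_h(\alpha)=\sum_{n=0}^NK(n+h,n)e(\alpha\Delta_h(n)),\quad h\geq1.$$
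By (\ref{small}) and (\ref{large}), $\kappa(\theta)\leq mQ^{-6}\leq m/4$ for
$|\theta-\theta_0|\leq\epsilon/2$. The Fej\'er kernel
$\sum_{|h|<H}(1-|h|/H)e^{ih\theta}$ with $H=\lceil\epsilon^{-3}\rceil$ is at
most $4\pi^2/(H\epsilon^2)\leq1/4$ for $\epsilon/2\leq|\theta|\leq\pi$.
Taking its convolution with $\kappa$ at $\theta_0$, we get
$$m-2\sum_{h=1}^{H-1}|c_h(\alpha)|\leq\frac m4+\frac m4.$$
So to every bad $\alpha$ there corresponds an integer
$h\in[1,\epsilon^{-3}]$ with
$$|c_h(\alpha)|\geq m/(4H)\geq\epsilon^6(N+1).$$

Suppose that the same $h$ corresponds to $\alpha_1,\ldots,\alpha_J$, and
that no two of these numbers differ by an element of $\Gamma$. With
suitable $\omega_j$ of modulus one,
$$J\epsilon^6(N+1)\leq\sum_{n=0}^N
\left|\sum_{j=1}^J\omega_je(\alpha_j\Delta_h(n))\right|.$$
We apply the Cauchy--Schwarz inequality and expand the square. The result
is $J^2\epsilon^{12}\leq J+J^2\epsilon^{13}$, so $J\leq2\epsilon^{-12}$.
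As there are at most $\epsilon^{-3}$ values of $h$, the lemma
follows.\hfill$\Box$
\vspace{.1in}

The last lemma is standard potential theory; compare
\cite[Proposition~1]{BBS2}.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em Fix $B\geq2$. Let $r$ be large, $d=N^{-B}$, and
$1\leq t\leq N/\log^2N$. Let $\alpha$ be real, and suppose that no closed
disc of radius $d$ contains $k$ zeros of $G(\cdot,\alpha)$. Let
$\zeta_0=s_0+i\theta_0$, where $0\leq s_0\leq1/10$, and suppose that for
some $\delta\in[1/N,1]$
\begin{equation}\label{cond}
\delta\left(\phi'(s_0+\delta)-\phi'(s_0-\delta)\right)\leq t
\quad\mbox{and}\quad
\min_{|\zeta-\zeta_0|\leq\delta/2}v(\zeta,\alpha)\leq t.
\end{equation}
Then at the point $z=re^{\zeta_0}$ we have
$$\log|f_\alpha(z)|=\log M(|z|)+\log D_\alpha(z)+O(t\log N),$$
where the implied constant depends only on $k$, $B$ and $\lambda$.
Moreover, $f_\alpha$ has at most $k-1$ zeros at distance less than
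$|z|d/8$ from $z$.}
\vspace{.1in}

{\em Proof.} Put
$$g(\zeta)=G(\zeta,\alpha)
\exp\left(-\phi(s_0)-\phi'(s_0)(\zeta-s_0)-t\right).$$
By the convexity of $\phi$ and the first condition in (\ref{cond}),
$$0\leq v\leq-\log|g|\leq v+t\quad\mbox{in}\quad
U=\{|\zeta-\zeta_0|<\delta\}.$$
So $-\log|g|$ is the sum of a non-negative harmonic function in $U$ and of
the Green functions $\mathcal{G}(\cdot,\xi)$ of $U$ with poles at the zeros
$\xi$ of $G$. By the second condition, $-\log|g(\zeta_1)|\leq2t$ at some
point with $|\zeta_1-\zeta_0|\leq\delta/2$.

At most $k-1$ zeros of $G$ lie within $d$ of $\zeta_0$. So there is
$R\in[d/4,d/2]$ such that the circle $|\zeta-\zeta_0|=R$ is at distance at
least $d/(8k)$ from all zeros. Let $\zeta$ be on this circle. We compare
the values of each summand at $\zeta$ and at $\zeta_1$. For the harmonic
part, and for $\mathcal{G}(\cdot,\xi)$ with $|\xi-\zeta_0|\geq3\delta/4$,
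the ratio is bounded by Harnack's inequality. For the remaining zeros we
have $\mathcal{G}(\zeta_1,\xi)\geq c$ and
$\mathcal{G}(\zeta,\xi)\leq\log(16k/d)$. Hence
$$0\leq v(\zeta,\alpha)\leq Ct\log(16k/d)=O(t\log N)=o(N).$$

In view of (\ref{phi}), on our circle $|G|$ is more than twice the error in
(\ref{approx}). By Rouch\'e's theorem, $f_\alpha(re^\zeta)$ has at most
$k-1$ zeros $\xi'$ inside the circle. This gives the last assertion. On
the circle, $\log|f_\alpha(re^\zeta)|=\phi(s_0)+O(t\log N)$, and so Jensen's
formula and (\ref{phi}) give
$$\log|f_\alpha(z)|=\log M(|z|)+\sum_{\xi'}\log\frac{|\xi'-\zeta_0|}{R}
+O(t\log N).$$

It remains to see that the sum differs from $\log D_\alpha(z)$ by
$O(\log N)$. We have $\log|z|=O(\log N)$ by (\ref{V}). A zero of $f_\alpha$
at distance less than $|z|d/8$ from $z$ occurs in both expressions, and its
two contributions differ by $O(\log N)$. Every other term of either
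expression is $O(\log N)$.\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 1.} We use the construction above for the radii
$r_j=e^{j/10}$, and denote the corresponding numbers $N$ by $N_j$. By
(\ref{V}),
\begin{equation}\label{geom}
N_j\geq e^{\lambda j/10}\quad\mbox{for large}\quad j.
\end{equation}
Every large $z$ has the form $r_je^{\zeta_0}$ with
$0\leq\Rea\zeta_0\leq1/10$, and then $N_j\leq13V(|z|)$.

Fix $\eta\in(0,2^{-k-4})$ and a large $j$, and put $N=N_j$,
$\epsilon=N^{-\eta}$. First we describe the set $\Gamma$. Let $\gamma$ and
$h$ satisfy (\ref{Gamma}). The polynomial $\gamma\Delta_h$ has degree $k-1$
and leading coefficient $kh\gamma$. By Dirichlet's theorem there is a
reduced fraction $a/q$ such that
$$q\leq N^{k-3/2},\qquad|kh\gamma-a/q|\leq q^{-1}N^{3/2-k}\leq N^{-1/2}.$$
Weyl's inequality gives
$$N^{-14\eta}=O\left((q^{-1}+2N^{-1/2})^{2^{2-k}}\right),$$
and so $q\leq N^{2^{k+2}\eta}$. Thus $\gamma$ is within $N^{-1/2}$ of a
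fraction with denominator $khq\leq N^{C\eta}$. It follows that $\Gamma$ is
covered, modulo $1$, by $N^{C\eta}$ intervals of length $2N^{-1/2}$.

For a given $s$, take a maximal set of $(s,\epsilon)$-bad numbers no two of
which differ by an element of $\Gamma$. By Lemma~2, all $(s,\epsilon)$-bad
numbers lie in fewer than $\epsilon^{-16}$ translates of $\Gamma$. Let
$E_j'$ be the set of numbers which are $(s,\epsilon)$-bad for some
$s\in\epsilon\Z\cap[0,1/10]$. Then $E_j'$ is also covered, modulo $1$, by
$N^{C\eta}$ intervals of length $2N^{-1/2}$.

Let $E_j''$ be the $\tau$-neighborhood of the set $X$ of Lemma~1, where
$\tau=N^{-1/\eta}$. It is covered, modulo $1$, by $2N^{k+1}$ intervals of
length $2N^{-1/\eta}$.

Let $E_\eta$ consist of those $\alpha$ which belong to $E_j'\cup E_j''$ for
infinitely many $j$. By (\ref{geom}), the series $\sum N_j^{-x}$ converges
for every $x>0$. So our coverings show that the Hausdorff dimension of
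$E_\eta$ is at most $C\eta$. Therefore $E=\bigcap_\eta E_\eta$ has dimension
zero.

Suppose that $\alpha\notin E$. Then there is an $\eta$ such that
$\alpha\notin E_j'\cup E_j''$ for all large $j$. By Lemma~1, no closed disc
of radius $d=\tau N^{-4}$ contains $k$ zeros of $G$. Given
$\zeta_0=s_0+i\theta_0$ with $0\leq s_0\leq1/10$, choose
$s\in\epsilon\Z\cap[0,1/10]$ with $|s-s_0|\leq\epsilon$. As $\alpha$ is not
$(s,\epsilon)$-bad, there is a point $\zeta_1$ within $\epsilon$ of
$s+i\theta_0$ where
$$\log|G(\zeta_1,\alpha)|>\phi(s)-\log(N+1)-\epsilon N.$$
Since $0\leq\phi'\leq N$, we get $v(\zeta_1,\alpha)\leq4\epsilon N$, and both
conditions in (\ref{cond}) hold with $\delta=4\epsilon$ and
$t=4\epsilon N=4N^{1-\eta}$. Lemma~3 now gives the conclusion of the
theorem, with $\eta/2$ in place of $\eta$ and with $A=5+1/\eta$.
\hfill$\Box$
\vspace{.1in}

For Theorem~2 we replace Lemma~2 by a classical inequality: the Mahler
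measure of a polynomial is at least the modulus of the coefficient at any
vertex of its Newton polygon. In our case all the points $(n,n^k)$ are
vertices.
\vspace{.1in}

{\em Proof of Theorem 2.} Fix $\nu$ with $b_\nu\neq0$. The integer
$n^k-k\nu^{k-1}n$, $n\geq0$, is least for $n=\nu$ and for no other $n$. So
$|G(s+i\theta-2\pi ik\nu^{k-1}\alpha,\alpha)|$ is the modulus of a
polynomial in $e(\alpha)$ whose constant term has modulus
$|b_\nu|e^{\nu s}$. We apply Jensen's inequality to this polynomial,
integrate over $\theta$, and choose the best $\nu$. This gives
\begin{equation}\label{mahler}
\int_0^1\int_{-\pi}^\pi v(s+i\theta,\alpha)\,d\theta\,d\alpha
\leq2\pi\log(N+1)\quad\mbox{for every}\quad s.
\end{equation}

Put $t=N^{1/2}\log^2N$, and let $\delta(s)$ be the greatest $\delta\leq1$
for which
$$\delta\left(\phi'(s+\delta)-\phi'(s-\delta)\right)\leq t.$$
Then $\delta(s)\geq1/N$, and equality holds in the last display whenever
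$\delta(s)<1$. As $\phi'$ is non-decreasing,
$|\delta(s)-\delta(s')|\leq|s-s'|$. By Fubini's theorem,
\begin{align*}
\int_{-1}^1\frac{ds}{\delta(s)^2}
&\leq2+\frac1t\int_{-1}^1\frac1{\delta(s)}
\int_{s-\delta(s)}^{s+\delta(s)}\phi''(x)\,dx\,ds\\
&\leq2+\frac1t\int_\R\phi''(x)\int_{x-1}^{x+1}
\frac{ds}{\max\{|s-x|,1/N\}}\,dx
\leq\frac{CN\log N}{t}.
\end{align*}
Together with (\ref{mahler}), this shows that
$$I(\alpha)=\int_{-1}^1\int_{-\pi}^\pi v(s+i\theta,\alpha)\,
\frac{d\theta\,ds}{\delta(s)^2}$$
has mean at most $CN\log^2N/t$ over $0\leq\alpha\leq1$. So
$I(\alpha)\leq t/3$ outside a set of measure $C/\log^2N$.

Let $0\leq s_0\leq1/10$ and $\delta=\delta(s_0)$. In the disc
$|\zeta-\zeta_0|\leq\delta/2$ we have $\delta(\Rea\zeta)\leq3\delta/2$, and
hence the minimum of $v$ over this disc is at most $9I(\alpha)/\pi$. Thus
$I(\alpha)\leq t/3$ implies (\ref{cond}) for all $\zeta_0$ at once.

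Next we use Lemma~1 with $\tau=N^{-k-3/2}$. Since $27(k-1)/4>k+9/2$, it
shows that, outside a set of $\alpha\in[0,1]$ of measure $4N^{-1/2}$, no
closed disc of radius $d=N^{-27/4}$ contains $k$ zeros of $G$.

For $N=N_j$ the measures of both excluded sets are $O(j^{-2})$, by
(\ref{geom}). By the Borel--Cantelli lemma, for almost every $\alpha$
Lemma~3 applies for all large $j$ and all $\zeta_0$. It gives the error
$O(N_j^{1/2}\log^3N_j)$, and $d/8\geq V(|z|)^{-7}$ for large $|z|$.
\hfill$\Box$
\vspace{.1in}

If we ask for less than (\ref{main}), the exceptional set becomes countable.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Each of the following statements holds for all but
countably many real $\alpha$.

{\rm (i)} All zeros of $f_\alpha$ in $\C\setminus\{0\}$ have multiplicity
less than $k$.

{\rm (ii)} If $f$ has order $\rho\in(0,\infty)$ and type
$\sigma\in(0,\infty)$, then the indicator
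$$h_\alpha(\theta)=\limsup_{r\to\infty}r^{-\rho}
\log|f_\alpha(re^{i\theta})|$$
is identically equal to $\sigma$.

{\rm (iii)} If $\sum c_nz^n$ is a given series with radius of convergence
$1$, then the unit circle is the natural boundary of
$\sum c_ne(\alpha n^k)z^n$.}
\vspace{.1in}

For $c_n=1$ and $k=2$, statement (iii) holds for every irrational $\alpha$
by a theorem of Cooper \cite{Co}, and it fails for every rational $\alpha$.
So ``countably many'' cannot be replaced by ``finitely many''.
\vspace{.1in}

{\em Proof.} (i) The function $F(\zeta,\alpha)=f_\alpha(e^\zeta)$ is smooth
on $\C\times\R$ and satisfies (\ref{pde}). At a zero of exact multiplicity
$m\geq k$, the map $(F^{(m-1)},F^{(m-k)})$ vanishes. Its differential there
is
$$\left(F^{(m)}d\zeta+2\pi iF^{(m+k-1)}d\alpha,\;\;
2\pi iF^{(m)}d\alpha\right),$$
because $F^{(m-k+1)}=0$. This differential is injective. So for each
$m\geq k$ the zeros of multiplicity $m$ form a discrete, and hence
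countable, subset of $\C\times\R$.

(ii) All the $f_\alpha$ have type $\sigma$. The indicator is continuous, and
the upper estimate which it provides is uniform in $\theta$
\cite[Ch.~I]{L}. So if $h_\alpha\not\equiv\sigma$, then for some integer
$l>1/\sigma$ and some $\theta_0$,
$$\log|f_\alpha(re^{i\theta})|\leq(\sigma-1/l)r^\rho\quad\mbox{for}\quad
r\geq l,\quad|\theta-\theta_0|\leq1/l.$$
Let $Y_l$ be the set of $\alpha$ for which such a $\theta_0$ exists. Take
$V(r)=(2^\rho\sigma+1)r^\rho$, and fix
$\epsilon<\min\{\epsilon_0,1/l,1/2\}$ so small that
$$(\sigma-1/l)e^{\rho\epsilon}+13(2^\rho\sigma+1)\epsilon<\sigma.$$
Let $r\to\infty$ along a sequence on which $\log M(r)\sim\sigma r^\rho$. By
(\ref{approx}) and (\ref{phi}), for large $r$ in this sequence all elements
of $Y_l$ are $(0,\epsilon)$-bad. By Weyl's theorem, a fixed irrational
number does not belong to $\Gamma$ when $N$ is large. So Lemma~2 shows that
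$Y_l$ meets fewer than $\epsilon^{-16}$ cosets of the rationals, and
$\bigcup Y_l$ is countable.

(iii) We apply (ii) to $f(z)=\sum c_nz^n/n!$, which has order $1$ and type
$1$. By P\'olya's theorem \cite[Ch.~I, \S20]{L}, $h_\alpha(-\theta)$ is the
support function of the smallest compact convex set outside which the
Borel transform $\sum c_ne(\alpha n^k)z^{-n-1}$ is analytic. If
$h_\alpha\equiv1$, this set is the closed unit disc, and so every point of
the unit circle is singular.\hfill$\Box$
\vspace{.1in}

We finish with two examples.
\vspace{.1in}

\noindent
{\bf Theorem 4.} {\em {\rm (i)} There is a function $f$ with $|a_n|=1/n!$
such that $(\ref{main})$ fails for a residual set of $\alpha$, even if the
error term is replaced by $o(|z|)$.

{\rm (ii)} There is a function $f$ of exponential type such that, almost
surely for independent random signs, the set
$$\left\{z:\;\left|\sum\pm a_nz^n\right|<M(|z|)e^{-|z|/5}\right\}$$
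contains a sequence of discs with centers $x_j\to+\infty$ and radii
$e^{-o(x_j)}$.}
\vspace{.1in}

For the same $f$ as in (ii), Theorem~1 shows that the pits (\ref{pits}) of
$f_\alpha$ are exponentially small when $\alpha\notin E$. In this respect
the factors $e(\alpha n^k)$ do better than random signs.
\vspace{.1in}

{\em Proof.} (i) Let $(\beta_j)$ be a sequence dense in $\R$. Put $a_0=1$
and
$$a_n=e(-\beta_jn^k)/n!\quad\mbox{for}\quad j!\leq n<(j+1)!,\quad j\geq1.$$
Let $R_j=j!\sqrt j$. For $|z|\leq2R_j$ the terms outside the $j$-th block
are negligible, and we have $|f_{\beta_j}(z)-e^z|\leq e^{o(R_j)}$. So for
large $j$,
$$|f_\alpha(z)|<e^{R_j/4}\quad\mbox{in the disc}\quad|z+R_j|\leq R_j/2,$$
first for $\alpha=\beta_j$, and then, by continuity, for all $\alpha$ in an
open interval around $\beta_j$. The numbers which lie in infinitely many of
these intervals form a residual set. Our disc contains a point at distance
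at least $1$ from all zeros of $f_\alpha$, because there are only $O(R_j)$
zeros in $|z|\leq2R_j$. At this point $D_\alpha(z)=1$ and
$\log M(|z|)\geq(1/2-o(1))R_j$, which proves (i).

(ii) For $j\geq4$ put $x_j=4^j$ and $m_j=\lfloor\log_2\log_2j\rfloor$, and let
$$f(z)=\sum_{j=4}^\infty\frac{z^{x_j}}{x_j!}
\sum_{0\leq l<2^{m_j}}\left(\frac z{x_j}\right)^l.$$
Then $|a_n|\leq C/n!$. For $|z|\leq x_j+1$ and large $j$, the terms outside
the $j$-th block have $n\leq x_j/3$ or $n\geq3x_j$. By Stirling's formula,
the sum of their moduli is at most $e^{3x_j/4}$.

With probability $2^{-2^{m_j}}\geq1/j$, the signs turn the inner sum of the
$j$-th block into the polynomial
$$\prod_{0\leq l<m_j}\left(1-u^{2^l}\right),\quad u=z/x_j.$$
These events are independent, so almost surely infinitely many of them
occur. For such $j$, in the disc $|u-1|\leq e^{-x_j/m_j}$ the whole $j$-th
block has modulus at most $e\cdot2^{m_j^2}$, while
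$\log M(|z|)\geq x_j-o(x_j)$. As $m_j\to\infty$, these discs have the
required properties.\hfill$\Box$
\vspace{.1in}

Our method does not decide whether a given number belongs to $E$. In
particular, it does not recover the results of \cite{EO,XZ} on individual
values of $\alpha$ in (\ref{model}). We do not know whether the exponent
$1/2$ in Theorem~2 is best possible, or whether for $k\geq3$ the nearest
zero alone suffices in (\ref{main}).

\end{document}
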